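# Sharp edge statistics from exchangeable random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{ind}(k,\ell)$ be the largest limiting probability that $k$ random vertices of a large graph span exactly $\ell$ edges. We study this quantity by replacing the sample with a Kallenberg exchangeable graph. We prove that $\operatorname{ind}(k,\ell)\le 2/e^2+o(1)$ whenever $2\le\ell\le\frac12\binom k2$ and $\ell\ne k-1$. This optimal bound was conjectured by Grebennikov and Kwan, who obtained $0.33$. It also completes the proof of Ueltzen's conjecture on graphs of high inducibility. We then find the optimal constant in the $O(\ell^{-1/4})$ bound of Fox and Sauermann. Finally, we show that the exponent $1/4$ is attained only near triangular numbers, which proves a second conjecture of Grebennikov and Kwan.

**Contents.** 1. Introduction · 2. Background · 3. Examples · 4. Reduction to Kallenberg Exchangeable Graphs · 5. Probability of a Fixed Number of Edges · 6. Edge Counts in the Asymptotic Limit · 7. Structure of Nearly Extremal Graphs · 8. Discussion

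## 1. Introduction

A basic way to examine a large network is to sample some vertices and count the edges among them. How predictable can this count be? Consider the probability that a uniformly random $k$-set spans exactly $\ell$ edges, maximized over all graphs on $n$ vertices. By averaging, this maximum is nonincreasing in $n$. Its limit is the *edge-inducibility* $\operatorname{ind}(k,\ell)$. Asking instead that the sample induce a given $k$-vertex graph $H$ defines the *inducibility* $\operatorname{ind}(H)\le\operatorname{ind}(k,e(H))$. By taking complements, it is enough to consider $\ell\le\frac12\binom k2$.

The edge-statistics theorem says that $\operatorname{ind}(k,\ell)\le 1/e+o(1)$ for $\ell\ge1$, as $k\to\infty$. Equality holds for $\ell=1$ and $\ell=k-1$. The best constant for the other values of $\ell$ has remained open, with bounded $\ell$ as the missing case.

For fixed $k$ this is an optimization problem over graphons. When $k$ grows and $\ell$ does not, almost all sampled vertices are isolated, and the graphon limit carries no information. Veitch and Roy [VR15], following Caron and Fox [CF17], developed a model suited to this situation. Potential vertices form a Poisson process, they carry exchangeable real labels, and only those that meet an edge are visible.

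We use this construction as a tool for the extremal problem. Discarding invisible points lets us replace a sample of fixed size by a Poisson sample. The labels supply an order in which to explore it. The Slivnyak–Mecke formula lets us compare configurations that differ by one point.

Write $\Delta(\ell)$ for the distance from $\ell$ to the nearest triangular number $\binom m2$. Our results are as follows.

1. Uniformly over $2\le\ell\le\frac12\binom k2$ with $\ell\ne k-1$,
$$\operatorname{ind}(k,\ell)\le 2/e^2+o(1).$$
Moreover, $\operatorname{ind}(k,2)\to2/e^2$ (Theorem 5.6).

2. If $H$ has $k$ vertices, $2\le e(H)\le\frac12\binom k2$ and $H\not\cong K_{1,k-1}$, then $\operatorname{ind}(H)\le2/e^2+o(1)$ (Theorem 5.7).

3. If $\ell\to\infty$ and $\ell=o(k)$, then
$$\operatorname{ind}(k,\ell)\le(1+o(1))(8\pi^2\ell)^{-1/4},$$
with equality along triangular numbers (Theorem 6.1).

4. If $\ell\to\infty$ and $\ell\le k-k^{3/4}$, then $\operatorname{ind}(k,\ell)\ge\ell^{-1/4-o(1)}$ if and only if $\Delta(\ell)\le\ell^{o(1)}$. Hence, for an absolute constant $\delta>0$, all but $O(k^{3/4})$ values $\ell\le k$ satisfy $\operatorname{ind}(k,\ell)\le\ell^{-1/4-\delta}$ (Theorem 7.1).

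Section 2 reviews earlier work, and Section 3 gives the examples that show our bounds are sharp. Section 4 reduces the problem to Kallenberg exchangeable graphs. Sections 5, 6 and 7 prove the upper bounds and can be read independently of one another.

## 2. Background

### 2.1. Edge statistics

Alon, Hefetz, Krivelevich and Tyomkyn [AHKT20] introduced $\operatorname{ind}(k,\ell)$ and conjectured the bound $1/e+o(1)$. It was proved in [KST19, FS20, MMNT19]. Ueltzen [Uel24] showed that the graphs in result 2 have inducibility bounded away from $1/e$, and posed that result as his Conjecture 1.6.

The closest work is that of Grebennikov and Kwan [GK25]. They proved result 1 with $0.33$ in place of $2/e^2\approx0.271$, by a computer-assisted argument. They obtained $2/e^2$ for $\ell\ge60$ and conjectured it for $\ell\ge2$. They also extended the bound $O(\ell^{-1/4})$ of [FS20] to all $\ell\le k-\sqrt k$. They conjectured that it improves to $\ell^{-1/4-\delta}$ for a $1-o(1)$ proportion of $\ell\in[0,k]$.

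We use four results from these papers.

- **(Q1)** [GK25, Theorem 1.5]. Result 1 holds uniformly over $60\le\ell\le\frac12\binom k2$ with $\ell\ne k-1$.
- **(Q2)** [Uel24, Theorem 2.2]. Result 2 holds for graphs with $\Omega(k)$ non-isolated vertices.

In the other two, $X$ is a uniformly random $k$-subset of $\{1,\dots,n\}$ and $2k\le n\le4k$.

- **(Q3)** [GK25, Corollary 2.7], which rests on [KS23]. There is an absolute $\delta_0>0$ with the following property. If a graph on $\{1,\dots,n\}$ has a matching of size $M$ and $\ell\le\delta_0k^2$, then $P(e(X)=\ell)=O(M^{-1/2})$.
- **(Q4)** [GK25, Proposition 2.3]. Let $a_1,\dots,a_n$ be real and $M\le k$. Either all but at most $M$ of the $a_i$ are equal, or every value of $\sum_{i\in X}a_i$ has probability $O(M^{-1/2})$.

### 2.2. Kallenberg exchangeable graphs

A graph with vertices labeled in $\mathbb R_+$ can be encoded by its edge set, a symmetric point process on $\mathbb R_+^2$. The process is *jointly exchangeable* if its law is invariant under measure-preserving relabelings. Using Kallenberg's theorem [Kal90], Veitch and Roy show that the locally finite processes of this kind are the mixtures of *Kallenberg exchangeable graphs* (KEGs).

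A KEG is specified by a *graphex* $(I,S,W)$. The components $I$ and $S$ produce isolated edges and stars. The component $W$ joins points $(\theta,\vartheta)$ and $(\theta',\vartheta')$ of a unit rate Poisson process with probability $W(\vartheta,\vartheta')$. The graph $G_\nu$ consists of the edges whose labels $\theta,\theta'$ are both less than $\nu$. All our graphs are loopless.

A finite graph $\Gamma$ and a number $\lambda>0$ give a *step graphex* $(0,0,W)$, obtained by spreading the adjacency matrix of $\Gamma$ over $[0,\lambda]^2$. Its graph $G_1$ has the following description. Let $\Pi$ be a Poisson process on
$$\Omega=[0,1)\times V(\Gamma)$$
whose intensity $\mu$ is $\lambda$ times the uniform distribution. Two points are *adjacent* if their second coordinates are adjacent in $\Gamma$. Points are ordered by their labels, which are almost surely distinct. Writing $e(\cdot)$ for the number of adjacent pairs, we have $e(G_1)=e(\Pi)$. Define
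$$\kappa(\ell)=\sup_{\Gamma,\lambda}P(e(\Pi)=\ell).$$

The Slivnyak–Mecke formula [LP17, Theorem 4.4] states that, for measurable $F\ge0$,
$$\mathbb E\sum_{R\subseteq\Pi,\ |R|=j}F(\Pi\setminus R,R)=\frac1{j!}\int_{\Omega^j}\mathbb E\,F(\Pi,\{z_1,\dots,z_j\})\,\mu^j(dz).\tag{2.1}$$

The relation between graphexes and vertex sampling is developed in [BCCV19]. Limit laws of sampled edge counts are studied in [BMM19].

### 2.3. Antichains

Put $c_0=1$ and
$$c_j=\max_{s\ge0}\frac{s^je^{-s}}{j!}=\frac{j^je^{-j}}{j!}.$$
This sequence is decreasing, $c_2=2/e^2$, and $c_j\sim(2\pi j)^{-1/2}$. We need the Poisson form of the LYM inequality; compare [GK25, Lemma 4.6].

**Lemma 2.1.** *Let $B\subseteq\Omega$ have measure $s$. Let $\mathcal A$ be a measurable antichain of finite subsets of $B$, each with at least $j$ points. Then*
$$\sum_i\frac1{i!}\,\mu^i\{z\in B^i:\{z_1,\dots,z_i\}\in\mathcal A\}\le\max_{i\ge j}\frac{s^i}{i!}.$$
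*In particular, $P(\Pi\cap B\in\mathcal A)\le c_j$.*

*Proof.* We may assume $s>0$. Draw an infinite independent sequence from $\mu|_B/s$, and let $q_i$ be the probability that its first $i$ points form a member of $\mathcal A$. These events are disjoint, so $\sum_iq_i\le1$. The left side equals $\sum_{i\ge j}q_is^i/i!$. Multiplying by $e^{-s}$ gives the last claim. ∎

## 3. Examples

### 3.1. Isolated edges

For the graphex $(2,0,0)$, the count $e(G_1)$ is Poisson with mean $2$. It equals $2$ with probability $2/e^2$.

### 3.2. Cliques

Let $F$ be a graph with at most $k$ vertices, divided into classes of sizes $n_1,\dots,n_r$. Suppose each class is complete or empty, and likewise each pair of classes. Blow up class $i$ to a fraction $n_i/k$ of a large graph, and leave the remaining vertices isolated. With $n_0=k-\sum_{i\ge1}n_i$, we get
$$\operatorname{ind}(k,e(F))\ge\frac{k!}{k^k}\prod_{i=0}^r\frac{n_i^{n_i}}{n_i!}=\frac{c_{n_0}}{c_k}\prod_{i=1}^rc_{n_i}\ge\prod_{i=1}^rc_{n_i}.\tag{3.1}$$
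For $F=K_m$ and $\ell=\binom m2$, this lower bound is $c_m\sim(8\pi^2\ell)^{-1/4}$.

### 3.3. Perturbed cliques

Let $\ell\le k$ be large, and let $\binom m2$ be the nearest triangular number. Let $b$ be the least positive integer with $\binom b2\ge\Delta(\ell)$, and put $j=\ell-\binom m2+\binom b2\ge0$. Remove from $K_m$ the edges inside a $b$-set, and add a disjoint star with $j$ edges. The result has $\ell$ edges and classes of sizes $m-b$, $b$, $1$ and $j$. By (3.1),
$$\operatorname{ind}(k,\ell)\ge c\,\ell^{-1/4}(1+\Delta(\ell))^{-3/4}\tag{3.2}$$
for an absolute constant $c>0$.

## 4. Reduction to Kallenberg Exchangeable Graphs

A Poisson sample of mean $k$ differs in size from a $k$-set by about $\sqrt k$. This matters little when few vertices are visible.

Define $\operatorname{ind}_{\le v}(k,\ell)$ and $\operatorname{ind}_{>v}(k,\ell)$ like $\operatorname{ind}(k,\ell)$, but also require the sample to have at most $v$, respectively more than $v$, non-isolated vertices. The corresponding maxima are again nonincreasing in $n$, and $\operatorname{ind}\le\operatorname{ind}_{\le v}+\operatorname{ind}_{>v}$.

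**Lemma 4.1.** *Let $v\ge1$.*

*(a) If $v=o(\sqrt k)$, then $\operatorname{ind}_{\le v}(k,\ell)\le(1+o(1))\kappa(\ell)$, uniformly in $\ell$.*

*(b) In general, $\operatorname{ind}_{\le v}(k,\ell)=O\big((1+v/\sqrt k)\,\kappa(\ell)\big)$.*

*Proof.* Draw independent uniform vertices of $\Gamma$, and let $F_i$ be the graph they define on the first $i$ indices. Let $p$ be the probability that $F_k$ has $\ell$ edges and at most $v$ visible vertices. Given this event, each index is visible with probability at most $v/k$, by exchangeability. Therefore $P(e(F_{k-j})=\ell)\ge p(1-jv/k)$.

If $N$ is an independent Poisson variable of mean $\lambda$, then $e(F_N)$ has the law of $e(\Pi)$. Thus
$$\kappa(\ell)\ge p\sum_{j=0}^kP(N=k-j)\,(1-jv/k)_+.$$

For (a), take $\lambda=k-t\sqrt k$, where $t\to\infty$ and $tv=o(\sqrt k)$. By Chebyshev's inequality, $0\le k-N\le2t\sqrt k$ with probability $1-o(1)$. The sum is therefore $1-o(1)$.

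For (b), take $\lambda=k$. Stirling's formula gives $P(N=k-j)\ge c/\sqrt k$ for $0\le j\le\sqrt k$. The terms with $j\le\min(\sqrt k,k/2v)$ then sum to at least $c'\min(1,\sqrt k/v)$.

Finally, sampling with and without replacement differ by at most $k^2/|V(\Gamma)|$ in total variation. This vanishes in the limit defining $\operatorname{ind}_{\le v}$. ∎

**Theorem 4.2.** *For each fixed $\ell\ge1$,*
$$\lim_{k\to\infty}\operatorname{ind}(k,\ell)=\kappa(\ell)=\sup_GP(e(G_1)=\ell),$$
*where the supremum is over all loopless KEGs.*

*Proof.* Lemma 4.1(a) with $v=2\ell$ gives $\limsup_k\operatorname{ind}(k,\ell)\le\kappa(\ell)$. By definition, $\kappa(\ell)$ is at most the supremum.

Conversely, fix a KEG and cut $\mathbb R_+$ into intervals of length $1/k$. Join two distinct intervals if an edge runs between them. This is an exchangeable graph on $\mathbb N$. Averaging over the $k$-subsets of its first $n$ vertices and letting $n\to\infty$, we see that its first $k$ vertices span $\ell$ edges with probability at most $\operatorname{ind}(k,\ell)$. The number of edges they span tends to $e(G_1)$ almost surely as $k\to\infty$, because $G_1$ is finite. Hence $P(e(G_1)=\ell)\le\liminf_k\operatorname{ind}(k,\ell)$. ∎

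For growing $\ell$ we must also discard samples with many visible vertices. The following argument adapts the proof of [GK25, Theorem 1.3].

**Lemma 4.3.** *If $k$ is large, $1\le M\le k/10$ and $\ell<k-3M$, then $\operatorname{ind}_{>3M}(k,\ell)=O(M^{-1/2})$.*

*Proof.* It suffices to treat a graph on $3k$ vertices. If it has a matching of size $M$, apply (Q3). Otherwise it has a vertex cover $U$ with $|U|\le2M$.

Condition on $X\cap U$. Then $e(X)$ is a constant plus $\sum_{i\in X\setminus U}a_i$, where $a_i$ counts the neighbors of $i$ in $X\cap U$. The set $X\setminus U$ satisfies the size conditions of (Q4). So we are done unless all but $M$ of the $a_i$ have a common value $a$. If $a=0$, the sample has at most $3M$ visible vertices. If $a\ge1$, it has at least $k-3M>\ell$ edges. In both cases the event is impossible. ∎

## 5. Probability of a Fixed Number of Edges

The main aim of this section is the following inequality.

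**Theorem 5.1.** *For every loopless KEG and every $\ell\ge2$, we have $P(e(G_1)=\ell)\le2/e^2$.*

By Theorem 4.2 it suffices to treat a step graphex. We scan $\Pi$ in order and set aside every point that would create an edge with the points kept so far. Related sequential exposures appear in [FS20, MMNT19, Uel24].

If at least two points were always set aside, Lemma 2.1 would give the bound $c_2$. The obstacle is a star with $\ell$ leaves, whose center may be the only such point. We pay for these stars with the unused probability of stars having $\ell-1$ or $\ell+1$ leaves.

Let $\mathcal I$ be the family of finite independent subsets of $\Omega$. For $Y\in\mathcal I$, let $B(Y)$ be the set of points of $\Omega$ that have an *earlier* neighbor in $Y$. Put
$$L(Y)=\mu(B(Y)),\qquad Q(Y)=\sum_j\frac1{j!}\,\mu^j\{z\in B(Y)^j:e(Y\cup\{z_1,\dots,z_j\})=\ell\}.$$
The function $L$ is nondecreasing in $Y$, and it is positive whenever $B(Y)$ is nonempty.

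**Lemma 5.2.** *We have*
$$P(e(\Pi)=\ell)-c_2=\mathbb E\big[1_{\mathcal I}(\Pi)\,\big(Q(\Pi)-c_2e^{L(\Pi)}\big)\big].$$

*Proof.* There is exactly one partition $\Pi=Y\sqcup R$ with $Y\in\mathcal I$ and $R\subseteq B(Y)$. Indeed, going through the points in order, a point with an earlier neighbor in $Y$ must go to $R$, and any other point must go to $Y$.

Apply (2.1) to the indicator of these two conditions and sum over $j$. This gives $1=\mathbb E[1_{\mathcal I}(\Pi)e^{L(\Pi)}]$. Adding the condition $e(Y\cup R)=\ell$ gives $P(e(\Pi)=\ell)=\mathbb E[1_{\mathcal I}(\Pi)Q(\Pi)]$. ∎

The unused probability is measured by a function $\alpha$. For $L>0$ define
$$u(L)=\frac{c_2e^L}{L},\qquad \alpha(L)=\begin{cases}u(L)-L/2,&L<2,\\0,&L\ge2.\end{cases}$$

**Lemma 5.3.** *The function $\alpha$ is nonnegative and nonincreasing. For $0<L<2$, we have $u(L)\ge1/2$ and $1-u(L)\le\sqrt{\alpha(L)}$.*

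*Proof.* Since $(L-1)/L^2\le1/4$, on $(0,2)$ we have
$$\alpha'(L)=2e^{L-2}\,\frac{L-1}{L^2}-\frac12\le0.$$
Also $\alpha$ is continuous at $2$, which proves the first claim. The minimum of $u$ is $u(1)=2/e>1/2$.

Write $L=2(1-s)$ with $0<s<1$. Using $e^{-s}\ge1-s$,
$$\alpha=\frac{(e^{-s}-1+s)(e^{-s}+1-s)}{1-s}\ge2(e^{-s}-1+s)\ge s^2(1-s/3).$$
Hence $\sqrt\alpha+\alpha\ge s(1-s/3)+2s^2/3\ge s$. Since $1-u=s-\alpha$, the last claim follows. ∎

Call $z\in B(Y)$ *low*, *exact* or *high* according as it has fewer than $\ell$, exactly $\ell$, or more than $\ell$ neighbors in $Y$. Here all neighbors count, both earlier and later. Let $a(Y)$, $b(Y)$ and $h(Y)$ be the measures of these three sets, so that $L=a+b+h$. Assign the weights
$$\omega(Y,z)=\begin{cases}-\alpha(L(Y)),&z\text{ low},\\[2pt] \big(\sqrt{\alpha(L(Y))}-a(Y)/2\big)_+,&z\text{ exact},\\[2pt] -1/2,&z\text{ high}.\end{cases}$$
Set $\omega(Y,z)=0$ if $Y\notin\mathcal I$ or $z\notin B(Y)$.

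**Lemma 5.4.** *For every $Y\in\mathcal I$,*
$$Q(Y)-c_2e^{L(Y)}\le\int_\Omega\omega(Y,z)\,\mu(dz).$$

*Proof.* Every point of $B(Y)$ has a neighbor in $Y$. The sets $R\subseteq B(Y)$ with $e(Y\cup R)=\ell$ therefore form an antichain. They are nonempty and contain no high point. If $L=0$, then $Q=0$ and the claim is immediate.

Suppose $L\ge2$, and let $\Phi(s)=\max_{j\ge1}s^j/j!$. Lemma 2.1 gives $Q\le\Phi(a+b)$. The function $\Phi$ is convex and equals $s$ on $[0,2]$, so $\Phi(a+b)\le\Phi(L)-h$. The maximum defining $\Phi(L)$ is attained at some $j\ge2$, so $\Phi(L)\le c_2e^L$. Thus $Q-c_2e^L\le-h$, while the integral equals $-h/2$.

Suppose $0<L<2$. Each set $R$ is either a single exact point or consists of at least two low points. Lemma 2.1 gives $Q\le b+a^2/2$. Using $c_2e^L=u\,(a+b+h)$ and $a=L-b-h$, we obtain
$$Q-c_2e^L\le-a\Big(u-\frac L2\Big)+b\Big(1-u-\frac a2\Big)-h\Big(u+\frac a2\Big).$$
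By Lemma 5.3, the coefficients of $a$, $b$ and $h$ are at most the corresponding weights. ∎

Since $L\alpha(L)\le2$ and $L\le\lambda$, the integral $\int|\omega(Y,z)|\,\mu(dz)$ is bounded in $Y$. We may therefore integrate in the other order, fixing the center $z$ and averaging over the rest of the process.

**Lemma 5.5.** *For $\mu$-almost every $z$, we have $\mathbb E\,\omega(\Pi,z)\le0$.*

*Proof.* Fix $z$ with $\mathbb E|\omega(\Pi,z)|<\infty$. For $j\ge1$, let $\mathcal Y_j$ consist of the sets $Y\in\mathcal I$ such that $z\in B(Y)$ and $z$ has exactly $j$ neighbors in $Y$. For $Y\in\mathcal Y_j$, let $D(Y)$ be the set of points $v\in\Omega$ such that:

- $v$ is adjacent to $z$;
- $v$ is later than every neighbor of $z$ in $Y$;
- $v$ has no neighbor in $Y$.

Write $Y+v$ for $Y\cup\{v\}$. If $v\in D(Y)$, then $Y+v\in\mathcal Y_{j+1}$. Conversely, a member of $\mathcal Y_{j+1}$ with distinct labels arises in this way exactly once, with $v$ the last neighbor of $z$. Deleting that neighbor leaves the first one in place, so $z$ still has an earlier neighbor. By (2.1), for integrable $F$,
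$$\mathbb E\big[1_{\mathcal Y_{j+1}}(\Pi)F(\Pi)\big]=\mathbb E\Big[1_{\mathcal Y_j}(\Pi)\int_{D(\Pi)}F(\Pi+v)\,\mu(dv)\Big].\tag{5.1}$$

Only $\mathcal Y_\ell$ contributes positively to $\mathbb E\,\omega(\Pi,z)$. Drop all contributions except those of $\mathcal Y_{\ell-1}$, $\mathcal Y_\ell$ and $\mathcal Y_{\ell+1}$. Apply (5.1) with $j=\ell$, and then with $j=\ell-1\ge1$. It now suffices to show that every $Y\in\mathcal Y_{\ell-1}$ satisfies
$$\int_{D(Y)}\Big(\omega(Y+v,z)-\tfrac12\mu(D(Y+v))\Big)\,\mu(dv)\le\alpha(L(Y)).\tag{5.2}$$

For $v\in D(Y)$, let $s(v)$ be the measure of the set of points of $D(Y)$ later than $v$. Consider such a point $v'$. If it is not adjacent to $v$, it belongs to $D(Y+v)$. If it is adjacent to $v$, then it belongs to $B(Y+v)$ and has exactly one neighbor in $Y+v$. Since $\ell\ge2$, it is then low. Consequently
$$s(v)\le\mu(D(Y+v))+a(Y+v).$$

Put $\beta=\sqrt{\alpha(L(Y))}$. By monotonicity, $\sqrt{\alpha(L(Y+v))}\le\beta$. The integrand in (5.2) is therefore at most $(\beta-s(v)/2)_+$.

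The label distribution has no atoms, so $s$ maps $\mu|_{D(Y)}$ to Lebesgue measure on $[0,\mu(D(Y))]$. The left side of (5.2) is thus at most
$$\int_0^\infty(\beta-s/2)_+\,ds=\beta^2=\alpha(L(Y)).\qquad∎$$

*Proof of Theorem 5.1.* By Lemmas 5.2, 5.4 and 5.5,
$$P(e(\Pi)=\ell)-c_2\le\int_\Omega\mathbb E\,\omega(\Pi,z)\,\mu(dz)\le0.\qquad∎$$

We can now settle the two conjectures about $2/e^2$.

**Theorem 5.6.** *For every $\varepsilon>0$ and all sufficiently large $k$,*
$$\operatorname{ind}(k,\ell)\le2/e^2+\varepsilon\qquad\text{whenever }2\le\ell\le\tfrac12\tbinom k2\text{ and }\ell\ne k-1.$$
*Moreover, $\operatorname{ind}(k,2)\to2/e^2$.*

*Proof.* Theorems 4.2 and 5.1 cover $2\le\ell\le59$, and (Q1) covers the rest. The lower bound for $\ell=2$ follows from Section 3.1 and Theorem 4.2. ∎

**Theorem 5.7.** *If $H$ has $k$ vertices, $2\le e(H)\le\frac12\binom k2$ and $H\not\cong K_{1,k-1}$, then $\operatorname{ind}(H)\le2/e^2+o(1)$ as $k\to\infty$.*

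*Proof.* Theorem 5.6 applies unless $e(H)=k-1$. That case is already noted in [GK25], and can be checked as follows. Along a subsequence, the matching number of $H$ either diverges or stays bounded. If it diverges, apply (Q3) to graphs on $3k$ vertices containing $H$ to get $\operatorname{ind}(H)\to0$. If it stays bounded, then $H$ has a bounded vertex cover and hence a vertex of degree $\Omega(k)$. Then (Q2) applies. ∎

## 6. Edge Counts in the Asymptotic Limit

We now show that cliques give the optimal leading constant when $\ell$ is large.

**Theorem 6.1.** *If $\ell\to\infty$ and $\ell=o(k)$, then $\operatorname{ind}(k,\ell)\le(1+o(1))(8\pi^2\ell)^{-1/4}$. Equality holds along triangular numbers.*

A graph with $\ell$ edges has at least $\sqrt{2\ell}$ visible vertices. We arrange for almost that many to take part in a single antichain.

Put $\varepsilon=\ell^{-1/20}$. Call a point of $\Omega$ *early* if its label is at most $\varepsilon$, and *late* otherwise. A *hub* is a late point with at least $\ell^{2/3}$ early neighbors in $\Pi$. Let $\Pi_0$ consist of the early points and the hubs of $\Pi$. Let $B$ be the set of late points of $\Omega$ that are not hubs and have a neighbor in $\Pi_0$.

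**Lemma 6.2.** *For every $j$, we have $P(e(\Pi)=\ell,\ |\Pi\cap B|\ge j)\le c_j$.*

*Proof.* Reveal the early points of $\Pi$. They determine the set of hubs in $\Omega$. Reveal $\Pi$ on that set, which determines $B$. Then reveal the remaining points outside $B$.

Given all this, $\Pi\cap B$ is Poisson with intensity $\mu|_B$. Every point of $B$ has a neighbor in $\Pi_0$, so the values of $\Pi\cap B$ that give $\ell$ edges form an antichain. Apply Lemma 2.1. ∎

**Lemma 6.3.** *Conditionally on $e(\Pi)=\ell$, we have $|\Pi\cap B|\ge(1-o(1))\sqrt{2\ell}$ with probability $1-o(1)$, uniformly over step graphexes.*

*Proof.* Condition on the visible graph $F$ without its labels. The labels remain independent and uniform. The graph contains at most $\ell^{1/3}$ hubs. It therefore suffices to bound from below the number $J$ of late vertices with a neighbor in $\Pi_0$.

*Case 1: some vertex has degree at least $\ell^{3/4}$.* Its expected number of early neighbors is at least $\ell^{7/10}$. With probability $1-o(1)$, it lies in $\Pi_0$ and at least half of its neighbors are late. Then $J\ge\ell^{3/4}/2$.

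*Case 2: all degrees are below $\ell^{3/4}$, and $F$ has at least $\ell^{17/20}$ vertices.* Choose one neighbor for each vertex. Let $J'\le J$ count the late vertices whose chosen neighbor is early. Then $\mathbb EJ'\ge\ell^{4/5}/2$. Each indicator in this count is independent of all but at most $2\ell^{3/4}+2$ of the indicators. Thus $\operatorname{var}J'\le(2\ell^{3/4}+2)\,\mathbb EJ'$, and $J'\ge\ell^{4/5}/4$ with probability $1-o(1)$.

*Case 3: $F$ has fewer than $\ell^{17/20}$ vertices.* Let $U$ be the set of vertices of degree at least $\ell^{1/10}$. All but $\ell^{19/20}$ edges lie inside $U$, so $|U|\ge(1-o(1))\sqrt{2\ell}$. A vertex of $U$ fails to count towards $J$ with probability at most $\varepsilon+\exp(-\ell^{1/20})$. By Markov's inequality, $J\ge(1-o(1))|U|$ with probability $1-o(1)$. ∎

*Proof of Theorem 6.1.* The two lemmas and $c_j\sim(2\pi j)^{-1/2}$ give $\kappa(\ell)\le(1+o(1))(8\pi^2\ell)^{-1/4}$. Take $M=\lceil(k\ell)^{1/4}\rceil$, so that $M=o(\sqrt k)$ and $M^{-1/2}=o(\ell^{-1/4})$. Lemmas 4.1(a) and 4.3 yield
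$$\operatorname{ind}(k,\ell)\le(1+o(1))\kappa(\ell)+o(\ell^{-1/4}).$$
The matching lower bound is in Section 3.2. ∎

## 7. Structure of Nearly Extremal Graphs

The clique example exists only when $\ell$ is triangular. This section shows that the arithmetic restriction is essential.

**Theorem 7.1.** *Suppose $\ell\to\infty$ and $\ell\le k-k^{3/4}$. Then $\operatorname{ind}(k,\ell)\ge\ell^{-1/4-o(1)}$ if and only if $\Delta(\ell)\le\ell^{o(1)}$.*

*Consequently, there is an absolute $\delta>0$ such that $\operatorname{ind}(k,\ell)\le\ell^{-1/4-\delta}$ for all but $O(k^{3/4})$ values $\ell\le k$.*

Given the latent points with labels below $2$, but not their labels, each has label below $1$ independently with probability $1/2$. So we will be able to work with a uniformly random subset $X$ of the vertices of a finite graph. We identify $X$ with its indicator vector.

We use two chain estimates. The first is Erdős's argument for the Littlewood–Offord problem [Erd45]. The second is a monotone analogue of Halász's two-dimensional bound [Hal77].

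**Lemma 7.2.** *Let $B$ and $C$ be disjoint nonempty finite sets.*

*(a) Let $X$ be a uniformly random subset of $B$. Suppose that adding an element always raises $f$ by at least $d>0$. Then $f(X)$ lies in a given interval of length $t$ with probability at most $(1+t/d)|B|^{-1/2}$.*

*(b) Let $X$ be a uniformly random subset of $B\cup C$. Suppose that adding an element of $B$ strictly raises $f$ and does not lower $g$. Suppose that adding an element of $C$ strictly lowers $g$ and does not lower $f$. Then every value of $(f(X),g(X))$ has probability at most $(|B||C|)^{-1/2}$.*

*Proof.* Generate $X\cap B$ as an initial segment of a random ordering of $B$, with an independent binomial length $i$. Each length has probability at most $|B|^{-1/2}$. In (a), at most $1+t/d$ lengths put $f$ in the interval.

For (b), generate $X\cap C$ in the same way, with length $j$, and fix both orderings. Suppose $(i,j)$ and $(i',j')$ give the same values of $f$ and $g$. If $i<i'$, equality of $f$ forces $j'<j$, and then $g$ strictly increases. So $i=i'$, and equality of $g$ forces $j=j'$. Thus at most one pair of lengths gives the prescribed values. ∎

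For the next three lemmas, fix a sequence of graphs $\Gamma$ with vertex sets $V$, and integers $\ell\to\infty$. Write $n=\sqrt\ell$ and assume
$$p:=P(e(X)=\ell)\ge n^{-1/2-o(1)}.\tag{7.1}$$
A probability is *negligible* if it is smaller than every fixed power of $1/n$. The argument has three steps:

1. We reduce to a graph with $n^{1+o(1)}$ vertices.
2. We show that this graph is close to a clique.
3. We show that the remaining discrepancy keeps $\ell$ near a triangular number.

**Lemma 7.3.** *After deleting vertices, we may assume both (7.1) and $|V|\le n^{1+o(1)}$.*

*Proof.* Let $M=\lceil\max(n,16/p^2)\rceil=n^{1+o(1)}$. Reveal the vertices of degree greater than $2M$ one at a time, until one is found in $X$. The probability that the first such vertex comes after position $M$ is at most $2^{-M}$. If it comes by position $M$, it has at least $M$ unrevealed neighbors. Lemma 7.2(a) then bounds the conditional probability of $e(X)=\ell$ by $M^{-1/2}\le p/4$. Deleting all vertices of degree greater than $2M$ therefore leaves $P(e(X)=\ell)\ge p/2$.

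Delete the isolated vertices too. A minimal edge cover of the remaining graph is a spanning forest of stars. It has at least $|V|/2$ leaves, and each star has at most $2M$. Let $S$ count the leaves whose center lies in $X$.

If $|V|\ge M\log^2n$, Chernoff's inequality makes $P(S<M)$ negligible. Given a choice of centers with $S\ge M$, Lemma 7.2(a) again bounds the probability of $e(X)=\ell$ by $p/4$. This contradicts the lower bound $p/2$. ∎

The graph has at least $n^2$ edges, so some partition $V=V_1\sqcup V_2$ has at least $n^2/2$ crossing edges. Put $d=n^2/(16|V|)=n^{1-o(1)}$. Let $B_0$ be the set of vertices of $V_1$ with at least $4d$ neighbors in $V_2$. Counting crossing edges gives $|B_0|\ge4d$. Chernoff's inequality and a union bound give the following fact.

> $(\ast)$ For any fixed $Z\subseteq V$ with $|Z|\le d$, outside an event of negligible probability, every vertex of $B_0$ has at least $d$ neighbors in $(X\cap V_2)\setminus Z$.

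Fix $0<\eta<1/100$ and put $q=\lceil n^\eta\rceil$. Write $N(x)$ for the neighborhood of $x$, and $A$ for the adjacency matrix.

The next proof uses decoupling, as in [CTV06, Cos13]. We apply the Cauchy–Schwarz inequality inside an event of small probability, which avoids the usual loss of a square root.

**Lemma 7.4.** *There are disjoint sets $Z,K\subseteq V$ with $|Z|\le2q$ and $|K|\ge n$ such that:*

- *every $x\in K$ satisfies $|N(x)\triangle K|\le5q^5$;*
- *every vertex outside $K\cup Z$ has degree at most $q^5$.*

*Proof.* Call a pair $\{x,y\}$ *separated* if each of $N(x)$, $N(y)$ and $N(x)\triangle N(y)$ has more than $q^5$ elements. We first show that there are no $q$ disjoint separated pairs.

Suppose there are, and let $U$ be their union. Obtain $X'$ from $X$ by resampling on $U$, and put $\tau=X-X'$. We bound $P(e(X)=e(X')=\ell)$ from both sides.

*The lower bound.* Let
$$\varphi=P(e(X)=\ell\mid X\setminus U),\qquad \bar e=\mathbb E[e(X)\mid X\setminus U].$$
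By the bounded differences inequality, $\varphi$ is negligible outside the event $\mathcal W=\{|\bar e-\ell|\le|V|\sqrt q\log n\}$. By $(\ast)$ and Lemma 7.2(a), applied to $\bar e$ on $B_0\setminus U$, we have $P(\mathcal W)\le n^{-1/2+o(1)}q^{1/2}$. Hence
$$P(e(X)=e(X')=\ell)=\mathbb E\varphi^2\ge\frac{(\mathbb E[\varphi1_{\mathcal W}])^2}{P(\mathcal W)}\ge n^{-1/2-o(1)}q^{-1/2}.\tag{7.2}$$

*The vector $A\tau$ is rarely sparse.* Call a vector *sparse* if it has at most $q^4$ nonzero entries. Choose $T\subseteq V$ by including each vertex independently with probability $q^{-4}/2$. It misses the support of a given sparse vector with probability at least $1/2$. It meets all $3q$ sets defining the separated pairs with probability at least $1-3qe^{-q/2}\ge3/4$. Some fixed $T$ therefore meets all these sets and satisfies
$$P(A\tau\text{ is sparse})\le4\,P\big((A\tau)|_T=0\big).$$

For $x\in U$, let $w_x\in\{0,1\}^T$ be column $x$ of $A$ restricted to $T$, and let $|w_x|>0$ be its coordinate sum. The two normalized vectors $w_x/|w_x|$ in each separated pair are distinct. For a generic linear functional $\psi$, the $2q$ numbers $\psi(w_x)/|w_x|$ thus take each value at most $q$ times. So there is an $r$ such that at least $q/2$ of them are $\ge r$ and at least $q/2$ are $<r$.

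Condition on $X'\cap U$, and apply Lemma 7.2(b) to
$$f=\sum_{x\in X\cap U}|w_x|,\qquad g=\sum_{x\in X\cap U}\big(\psi(w_x)-r|w_x|\big).$$
The equation $(A\tau)|_T=0$ prescribes both values, so it has probability at most $2/q$. Hence $P(A\tau\text{ is sparse})\le8/q$.

*The upper bound.* Condition on $X\cap U$ and $X'\cap U$. If $A\tau$ is sparse, then $(\ast)$ and Lemma 7.2(a) bound the conditional probability of $e(X)=\ell$ by $n^{-1/2+o(1)}$.

Suppose $A\tau$ is not sparse. The equality $e(X)=e(X')$ is the linear equation
$$\langle A\tau,X\rangle=\tfrac12\langle A\tau,\tau\rangle.\tag{7.3}$$
Its right side is at most $2q^2$ in absolute value. Its coefficients are integers of absolute value at most $2q$. Choose the sign of $y=\pm A\tau$ so that $y\ge0$ on a set $B\subseteq B_0\setminus U$ containing at least half of $B_0\setminus U$.

If $y$ has at least $q^2$ negative entries outside $U$, let $C$ consist of $q^2$ of them. Use $(\ast)$ with the set $U\cup C$, and apply Lemma 7.2(b) to $e(X)$ and $\langle y,X\rangle$. The probability that $e(X)=\ell$ and (7.3) both hold is then at most $n^{-1/2+o(1)}q^{-1}$.

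Otherwise the negative entries of $y$ have total absolute value $O(q^3)$, and $y$ has at least $q^4/2$ positive entries outside $U$. By Chernoff's inequality, (7.3) then has negligible probability.

Combining these cases gives $P(e(X)=e(X')=\ell)\le n^{-1/2+o(1)}q^{-1}$, which contradicts (7.2).

*Finding the clique.* Let $Z$ be the union of a maximal family of disjoint separated pairs, so $|Z|\le2q$. Let $K$ consist of the vertices outside $Z$ of degree greater than $q^5$. The neighborhoods of any two vertices of $K$ differ in at most $q^5$ places. Only $o(n^2)$ edges are not inside $K$. Thus $K$ spans at least $n^2/2$ edges, and $|K|\ge n$.

Fix $x\in K$. Each vertex of $N(x)\setminus(K\cup Z)$ is nonadjacent to at least half of $K$, while each vertex of $K$ misses at most $q^5$ vertices of $N(x)$. Double counting gives $|N(x)\setminus K|\le2q^5+2q$.

Some vertex of $K$ has at least $n^2/|V|$ neighbors in $K$, so $S=N(x)\cap K$ has size at least $n^2/|V|-q^5\ge2q^5$. Each vertex of $K\setminus N(x)$ is therefore adjacent to at least half of $S$. Each vertex of $S$ has at most $q^5$ neighbors outside $N(x)$. Double counting gives $|K\setminus N(x)|\le2q^5$. ∎

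**Lemma 7.5.** *Under (7.1), we have $\Delta(\ell)\le n^{o(1)}$.*

*Proof.* Fix a value of $X\cap Z$ for which $e(X)=\ell$ has conditional probability at least $p$. From now on, all vertices lie in $V\setminus Z$. With $N=|X\cap K|$, write
$$e(X)=\binom N2+h(X),\qquad h(X)=b_0+\sum_xb_xX_x+\sum_{\{x,y\}}\sigma_{xy}X_xX_y.$$
The coefficients are integers with $0\le b_0\le2q^2$, $0\le b_x\le2q$ and $|\sigma_{xy}|\le1$.

Let $\Sigma$ be the graph of pairs with $\sigma_{xy}\ne0$, and put $s=q^6$. By Lemma 7.4, the degrees of $\Sigma$ are less than $s$, and changing one variable changes $h$ by at most $s$.

It follows that $|h|=o(n^2)$ always. By the bounded differences inequality, $|h-\mathbb Eh|\le s\sqrt{|V|}\log n=o(n)$ except with negligible probability. Triangular numbers of size $(1+o(1))\ell$ are more than $n$ apart. Hence a single integer $m$ satisfies
$$P\Big(N=m,\ h=\ell-\tbinom m2\Big)\ge p/2.\tag{7.4}$$

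For an integer $\beta\in[-s,s]$, call $x$ *$\beta$-regular* if it is isolated in $\Sigma$ and $b_x=\beta1_K(x)$. We claim that, for some $\beta$, all but at most $s^9$ vertices are $\beta$-regular.

Suppose not. Greedily choose a set $J$ of vertices at pairwise distance at least $3$ in $\Sigma$. Each choice excludes at most $s^2$ vertices. We can therefore first choose $s^5$ vertices that are not $\beta$-regular, for each of the $2s+1$ values of $\beta$. We then add vertices of $K$ for as long as possible. This gives
$$|J\cap K|\ge|K|/s^2-3s^6\ge n/(2s^2).$$

Reveal $X$ outside $J$. Now $h$ is affine in the variables of $J$, with integer coefficients $a_x\in[-s,s]$. These coefficients are independent, because they depend on disjoint sets of revealed variables. If $x$ is not $\beta$-regular, then $a_x\ne\beta1_K(x)$ with probability at least $1/2$. So, except with negligible probability, for every $\beta$ at least $s^5/4$ vertices $x\in J$ have $a_x\ne\beta1_K(x)$.

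Given such an outcome, let $\beta$ be the most frequent coefficient on $J\cap K$. Let $B\subseteq J\cap K$ be the set where it occurs, so $|B|\ge n/(6s^3)$. The function $h-\beta N$ does not depend on the variables in $B$. It has nonzero coefficients of a common sign on some set $C\subseteq J$ of size at least $s^5/8$.

Apply Lemma 7.2(b) to $N$ and $\pm(h-\beta N)$. The conditional probability of the event in (7.4) is $O(n^{-1/2}s^{-1})$. This contradicts (7.1) and proves the claim.

For the value of $\beta$ in the claim, $h-\beta N$ depends on at most $s^9$ variables, each of which changes it by at most $2s$. Thus $|h-\beta N|\le2q^2+2s^{10}$. Since
$$\binom m2+\beta m=\binom{m+\beta}2-\frac{\beta(\beta-1)}2,$$
we obtain $\Delta(\ell)\le3s^{10}\le n^{61\eta}$ for large $n$. As $\eta$ was arbitrary, the lemma follows. ∎

*Proof of Theorem 7.1.* If $\Delta(\ell)\le\ell^{o(1)}$, the lower bound follows from (3.2).

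Conversely, suppose $\operatorname{ind}(k,\ell)\ge\ell^{-1/4-o(1)}$. By Lemma 4.3, there is an $M=\ell^{1/2+o(1)}$ with $\operatorname{ind}_{\le3M}(k,\ell)\ge\frac12\operatorname{ind}(k,\ell)$. That lemma applies because $3M<k^{3/4}$. Lemma 4.1(b) now gives $\kappa(\ell)\ge\ell^{-1/4-o(1)}$.

Choose a step graphex with $P(e(G_1)=\ell)\ge\kappa(\ell)/2$. Condition on the finite graph formed by its latent points in $[0,2)\times[0,\lambda]$, without their labels. The points with labels below $1$ form a uniformly random subset. By averaging, some outcome of the conditioning is a graph satisfying (7.1). Lemma 7.5 gives $\Delta(\ell)\le\ell^{o(1)}$.

It follows that, for some $\delta>0$, we have $\operatorname{ind}(k,\ell)\le\ell^{-1/4-\delta}$ whenever $1/\delta\le\ell\le k-k^{3/4}$ and $\Delta(\ell)\ge\ell^{1/4}$. Otherwise, counterexamples with $\delta\to0$ would contradict what we have just proved. These conditions exclude only $O(k^{3/4})$ values $\ell\le k$. ∎

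## 8. Discussion

Theorem 4.2 makes the limiting edge-inducibility an optimization problem over graphexes. We have solved it for $\ell=2$, and asymptotically along triangular numbers. We have not determined $\kappa(\ell)$ for any individual $\ell\ge3$. For $\ell=3$, isolated edges and a clique both give $9/(2e^3)$, so an upper bound matching them would have to be tight for two very different graphexes.

Theorem 7.1 gives a power saving for typical $\ell$, but we have not made $\delta$ explicit. Isolated edges give $\kappa(\ell)\ge c_\ell\sim(2\pi\ell)^{-1/2}$. The typical exponent remains to be found.

It is also natural to ask for hypergraph versions. Lemmas 2.1 and 5.2 extend directly, but the proof of Lemma 5.5 uses the fact that an edge has only two vertices. When two new leaves are adjacent, the later one is set aside. In a hypergraph, the point set aside could be a third vertex of the edge, and a different comparison would be needed.

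## References

[AHKT20] N. Alon, D. Hefetz, M. Krivelevich and M. Tyomkyn. *Edge-statistics on large graphs*. Combin. Probab. Comput. 29 (2020), 163–189.

[BCCV19] C. Borgs, J. T. Chayes, H. Cohn and V. Veitch. *Sampling perspectives on sparse exchangeable graphs*. Ann. Probab. 47 (2019), 2754–2800.

[BMM19] B. B. Bhattacharya, S. Mukherjee and S. Mukherjee. *Asymptotic distribution of Bernoulli quadratic forms*. arXiv:1912.12276.

[CF17] F. Caron and E. B. Fox. *Sparse graphs using exchangeable random measures*. J. R. Stat. Soc. Ser. B 79 (2017).

[Cos13] K. P. Costello. *Bilinear and quadratic variants on the Littlewood–Offord problem*. Israel J. Math. 194 (2013).

[CTV06] K. P. Costello, T. Tao and V. Vu. *Random symmetric matrices are almost surely nonsingular*. Duke Math. J. 135 (2006).

[Erd45] P. Erdős. *On a lemma of Littlewood and Offord*. Bull. Amer. Math. Soc. 51 (1945).

[FS20] J. Fox and L. Sauermann. *A completion of the proof of the edge-statistics conjecture*. Adv. Comb. (2020). arXiv:1809.01352.

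[GK25] A. Grebennikov and M. Kwan. *Edge-statistics beyond $1/e$*. arXiv:2510.24691.

[Hal77] G. Halász. *Estimates for the concentration function of combinatorial number theory and probability*. Period. Math. Hungar. 8 (1977).

[Kal90] O. Kallenberg. *Exchangeable random measures in the plane*. J. Theoret. Probab. 3 (1990).

[KS23] M. Kwan and L. Sauermann. *Resolution of the quadratic Littlewood–Offord problem*. arXiv:2312.13826.

[KST19] M. Kwan, B. Sudakov and T. Tran. *Anticoncentration for subgraph statistics*. J. Lond. Math. Soc. 99 (2019).

[LP17] G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[MMNT19] A. Martinsson, F. Mousset, A. Noever and M. Trujić. *The edge-statistics conjecture for $\ell\ll k^{6/5}$*. Israel J. Math. 234 (2019).

[Uel24] R. Ueltzen. *Characterizing graphs with high inducibility*. Preprint, 2024.

[VR15] V. Veitch and D. M. Roy. *The class of random graphs arising from exchangeable random measures*. arXiv:1512.03099.
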